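\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\co}[1]{\langle #1,\alpha_i^{\vee}\rangle}

\begin{document}

\title{Random walks in Weyl chambers and monotone harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lecouvey, Lesigne and Peign\'e: the random walk defined by a minuscule representation, with drift in the open Weyl chamber and conditioned to stay in the closed chamber, has the law of its generalized Pitman transform. We observe that the harmonic function attached to this transform is monotone, and that a monotone harmonic function must be proportional to the probability of staying in the chamber. The proof needs only the tensor product rule for crystals and the law of large numbers. It uses no renewal theorem, Martin boundary, reflection principle or character formula. The same argument applies to any finite-dimensional representation.
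\end{abstract}

\tableofcontents

\section{Introduction}

This article revisits a link between representations of simple Lie algebras and random walks conditioned to stay in a cone. Our aim is to reduce its proof to a monotonicity property of characters.

The first instance of this link is the ballot walk, which moves in $\mathbb{Z}^N$ by the $j$-th basis vector with probability $p_j$, where $p_1>\cdots>p_N>0$. O'Connell \cite{OC} conditioned this walk to keep its coordinates in weakly decreasing order. He showed that the result has the same law as the sequence of shapes obtained by applying the Robinson--Schensted algorithm to the unconditioned steps. The case $N=2$ is a form of Pitman's theorem \cite{Pi}.

Lecouvey, Lesigne and Peign\'e \cite{LLP1} extended this to a simple Lie algebra $\mathfrak g$ with open Weyl chamber $C$ and set of dominant weights $P_+$. Given $\delta\in P_+$, draw independent vertices $X_1,X_2,\ldots$ of the crystal $B(\delta)$, the probability of a vertex $a$ being proportional to $x^{\wt(a)}$. The weight $\W_\ell$ of $X_1\otimes\cdots\otimes X_\ell$ performs a random walk. The highest weight $\HH_\ell$ of the connected component of this vertex is the generalized Pitman transform of Biane, Bougerol and O'Connell \cite{BBO}. The main theorem of \cite{LLP1} says that $\HH$ is a Markov chain and that, when $\delta$ is minuscule and the drift of $\W$ lies in $C$, this chain has the law of $\W$ conditioned to stay in $\overline C$. Moreover,
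\begin{equation}\label{intro}
\PP(\mu+\W_\ell\in\overline C\text{ for all }\ell\geq0)=x^{-\mu}s_\mu(x)\prod_{\alpha\in R_+}(1-x^{-\alpha})\qquad(\mu\in P_+),
\end{equation}
where $s_\mu$ is the irreducible character of highest weight $\mu$ and $R_+$ is the set of positive roots. These are Theorems 6.1.2 and 7.4.2 and Corollary 7.4.3 of \cite{LLP1}, in the numbering of the arXiv version. We prove them as Theorems \ref{Th_H} and \ref{Th_main} and Corollary \ref{Cor_stay}.

Both chains are Doob transforms of the walk killed outside $\overline C$. The harmonic function is $\psi(\mu)=x^{-\mu}s_\mu(x)$ for $\HH$, and it is the left-hand side $h(\mu)$ of (\ref{intro}) for the conditioned walk. The difficulty is to show that $\psi$ and $h$ are proportional. In \cite{LLP1} this is done through the Martin boundary and a renewal theorem for walks in a cone. Two simpler proofs have since been found. The same authors \cite{LLP2} compare $\W$ with a family of twisted walks indexed by the Weyl group, a method which extends to Kac--Moody algebras. Chhaibi \cite[Section 4]{Ch} computes $h$ for minuscule walks by the reflection principle of \cite{GZ,Bi}; Despax \cite{De} points to this as a simpler route to the theorem. Both proofs go through an alternating sum over the Weyl group and the Weyl character formula.

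Our proof computes neither function. It consists of two facts, each proved in a few lines.
\begin{enumerate}
\item We have $\psi(\mu+\nu)\geq\psi(\mu)$ for all $\mu,\nu\in P_+$, because $B(\mu)$ embeds in $B(\mu+\nu)$ (Lemma \ref{Lem_mono}).
\item A positive harmonic function with this property equals $(\sup\psi)\,h$, because it tends to its supremum along almost every trajectory that stays in $\overline C$ (Theorem \ref{Th_harm}).
\end{enumerate}
No cancellation or estimate is involved, and the Weyl group appears only in the definition of a minuscule weight. The value of $\sup\psi$ is not needed for the equality of the laws. It gives the product in (\ref{intro}), and we read it from the Poincar\'e--Birkhoff--Witt theorem.

The separate ingredients are classical. The embedding in the first fact is the one Kashiwara uses to pass from the crystals $B(\mu)$ to $B(\infty)$, see \cite{K1,K2}. Identifying a bounded harmonic function from its limit along the walk is a standard martingale argument, used for instance in \cite[Theorem 3.1]{Ch}. The limit of $\psi$ along the drift is obtained from the Weyl character formula in \cite[Proposition 7.2.2]{LLP1}. Our computation of the law of $\HH$ and our lemma on minuscule weights are condensed forms of arguments of \cite{LLP1}. What we believe to be new is the use of monotonicity, which supplies both the boundedness of $\psi$ and its limit. We do not reprove the limit theorems of \cite{LLP1} or their application to tensor multiplicities, since we do not need them.

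Section \ref{Sec_RT} collects the facts on crystals that we use. Section \ref{Sec_harm} is purely probabilistic and proves the second fact above. We define $\W$ and $\HH$ in Section \ref{Sec_H} and prove the main theorem in Section \ref{Sec_main}. Section \ref{Sec_compl} treats representations which are reducible or not minuscule.

\section{Background on representations and crystals}\label{Sec_RT}

\subsection{Weights and characters}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$, positive roots $R_+$ and weight lattice $P$. We put $Q_+=\sum_i\mathbb{N}\alpha_i$ and
\[
C=\{\gamma\in P\otimes\mathbb{R}\mid\co{\gamma}>0\text{ for all }i\in I\},\qquad P_+=P\cap\overline C .
\]
In type $A$ one may equally take $\mathfrak g=\mathfrak{gl}_N$ and $P=\mathbb{Z}^N$, with the same definitions and proofs.

For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, and $K_{\lambda,\gamma}$ the multiplicity of the weight $\gamma$ in it. We call $\delta\in P_+$ \emph{minuscule} if all the weights of $V(\delta)$ are conjugate to $\delta$ under the Weyl group. They then have multiplicity one and the same Euclidean length.

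Throughout, $\gamma\mapsto x^\gamma$ is a fixed homomorphism from $P$ to the multiplicative group of positive reals. (The parameters of \cite{LLP1} are $t_i=x^{-\alpha_i}$.) We write $s_\lambda(x)=\sum_\gamma K_{\lambda,\gamma}x^\gamma$ and
\begin{equation}\label{defpsi}
\psi(\lambda)=x^{-\lambda}s_\lambda(x)=\sum_{\beta\in Q_+}K_{\lambda,\lambda-\beta}\,x^{-\beta}>0 .
\end{equation}

\subsection{Crystals and their tensor products}\label{subsec_crys}

The crystal $B(M)$ of a finite-dimensional module $M$ is a finite oriented graph, with arrows colored by $I$ and a weight map $\wt:B(M)\to P$. An arrow of color $i$ goes from a vertex $a$ to a vertex $\tilde f_i(a)$ of weight $\wt(a)-\alpha_i$. These arrows split $B(M)$ into disjoint \emph{$i$-chains}. If $\varepsilon_i(a)$ and $\varphi_i(a)$ count the arrows before and after $a$ in its $i$-chain, then $\co{\wt(a)}=\varphi_i(a)-\varepsilon_i(a)$. A \emph{highest weight vertex} is one at which all the $\varepsilon_i$ vanish. We write $B(\lambda)$ for the crystal of $V(\lambda)$.

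The following basic theorem is already needed to define $\HH$. It can be found in \cite{K1,K2} or \cite[Chapters 4 and 5]{HK}.

\begin{theorem}[Kashiwara]\label{Th_K}\
\begin{enumerate}
\item The crystal $B(\lambda)$ has $K_{\lambda,\gamma}$ vertices of weight $\gamma$. It has a single highest weight vertex $b_\lambda$, whose weight is $\lambda$, and every vertex can be reached from $b_\lambda$ by following arrows. The crystal of a direct sum is the disjoint union of the crystals of the summands.
\item The crystal of $M\otimes M'$ is isomorphic to the crystal $B(M)\otimes B(M')$ whose vertices are the pairs $u\otimes v$, with $\wt(u\otimes v)=\wt(u)+\wt(v)$ and
\begin{equation}\label{rule}
\tilde f_i(u\otimes v)=
\begin{cases}
\tilde f_i(u)\otimes v&\text{if }\varphi_i(u)>\varepsilon_i(v),\\
u\otimes\tilde f_i(v)&\text{otherwise,}
\end{cases}
\end{equation}
there being no arrow when the right-hand side is undefined. This product is associative, and $\varepsilon_i(u\otimes v)=\max\{\varepsilon_i(u),\ \varepsilon_i(v)-\co{\wt(u)}\}$.
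\end{enumerate}
\end{theorem}

Thus the connected component of a vertex $b$ contains a single highest weight vertex $\mathfrak P(b)$, and it is isomorphic to $B(\lambda)$ with $\lambda=\wt(\mathfrak P(b))$. The last formula of the theorem shows that
\begin{equation}\label{hw}
u\otimes v\text{ is of highest weight}\iff
\begin{cases}
u\text{ is of highest weight, and}\\
\varepsilon_i(v)\leq\co{\wt(u)}\text{ for all }i.
\end{cases}
\end{equation}
For $\delta,\mu,\lambda\in P_+$, set
\begin{equation}\label{defm}
m_{\mu,\delta}^\lambda=\mathrm{card}\{a\in B(\delta)\mid\wt(a)=\lambda-\mu,\ \varepsilon_i(a)\leq\co{\mu}\text{ for all }i\}.
\end{equation}
By (\ref{hw}), this is the number of components of $B(\mu)\otimes B(\delta)$ isomorphic to $B(\lambda)$. Summing $x^{\wt(b)}$ over the vertices of this crystal gives
\begin{equation}\label{prod}
s_\mu(x)s_\delta(x)=\sum_{\lambda\in P_+}m_{\mu,\delta}^\lambda\,s_\lambda(x).
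\end{equation}

\begin{lemma}\label{Lem_min}
If $\delta$ is minuscule, then $m_{\mu,\delta}^\lambda=K_{\delta,\lambda-\mu}$ for all $\mu,\lambda\in P_+$.
\end{lemma}

\begin{proof}
The weights of an $i$-chain of $B(\delta)$ are distinct and lie both on a line and on a sphere, so the chain has at most two vertices. Let $a$ have weight $\lambda-\mu$. We check that the inequalities in (\ref{defm}) hold automatically. This is clear if $\varepsilon_i(a)=0$. Otherwise $\varepsilon_i(a)=1$ and $\varphi_i(a)=0$, so $\co{\mu}=\co{\lambda}+1\geq1$.
\end{proof}

\section{Monotone harmonic functions for a random walk in a cone}\label{Sec_harm}

\subsection{Conditioning}

Let $(S_\ell)_{\ell\geq0}$ be a random walk on $P$ with $S_0=0$ and independent, identically distributed, integrable increments. Put $\Pi(\mu,\lambda)=\PP(S_1=\lambda-\mu)$. For $\mu\in P_+$, define
\[
A_{\mu,\ell}=\{\mu+S_k\in P_+\text{ for all }k\leq\ell\},\qquad A_\mu=\bigcap_{\ell\geq0}A_{\mu,\ell},\qquad h(\mu)=\PP(A_\mu).
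\]
Suppose that $h>0$ on $P_+$, and let $\lambda^{(0)}=\mu,\lambda^{(1)},\ldots,\lambda^{(\ell)}$ belong to $P_+$. Since the increments are independent,
\begin{equation}\label{cond}
\PP(\mu+S_k=\lambda^{(k)}\text{ for all }k\leq\ell\mid A_\mu)=\frac{h(\lambda^{(\ell)})}{h(\mu)}\prod_{k=1}^{\ell}\Pi(\lambda^{(k-1)},\lambda^{(k)}).
\end{equation}
Hence the conditioned walk is a Markov chain on $P_+$ with transition probabilities $\Pi(\mu,\lambda)h(\lambda)/h(\mu)$.

\subsection{A characterization of the probability to stay in the cone}

We call a function $g:P_+\to\mathbb{R}_{>0}$ \emph{harmonic} if $g(\mu)=\sum_{\lambda\in P_+}\Pi(\mu,\lambda)g(\lambda)$ for all $\mu\in P_+$. We call it \emph{monotone} if $g(\mu+\nu)\geq g(\mu)$ for all $\mu,\nu\in P_+$.

\begin{theorem}\label{Th_harm}
Assume that $\EE(S_1)\in C$, and let $g:P_+\to\mathbb{R}_{>0}$ be harmonic and monotone. Then $L=\sup g$ is finite and $h=g/L$. In particular $h>0$.
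\end{theorem}

\begin{proof}
For $\mu\in P_+$, let $Z_\ell$ be equal to $g(\mu+S_\ell)$ on $A_{\mu,\ell}$ and to $0$ elsewhere. Iterating the harmonicity relation gives $\EE(Z_\ell)=g(\mu)$.

By the strong law of large numbers, almost surely $\co{S_\ell}\to+\infty$ for every $i$. Then, for each $\nu\in P_+$, we eventually have $\mu+S_\ell\in\nu+P_+$, and so $g(\nu)\leq g(\mu+S_\ell)\leq L$. Therefore, almost surely,
\[
Z_\ell\to L\ \text{ on }A_\mu,\qquad Z_\ell\to0\ \text{ outside }A_\mu .
\]
The sequences $\co{S_\ell}$ are almost surely bounded below, so the union of the countably many events $A_\mu$ has probability one. Choose $\mu$ with $h(\mu)>0$. Fatou's lemma gives $L\,h(\mu)\leq g(\mu)$, so $L$ is finite. Bounded convergence now gives $g(\mu)=L\,h(\mu)$ for every $\mu\in P_+$.
\end{proof}

\section{Random walks and Markov chains from crystals}\label{Sec_H}

\subsection{The random walk $\W$}

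Fix $\delta\in P_+$. Let $X_1,X_2,\ldots$ be independent random vertices of $B(\delta)$ with $\PP(X_k=a)=x^{\wt(a)}/s_\delta(x)$. Put $b^{(\ell)}=X_1\otimes\cdots\otimes X_\ell$ and
\[
\W_\ell=\wt(b^{(\ell)}),\qquad\HH_\ell=\wt(\mathfrak P(b^{(\ell)})),\qquad\W_0=\HH_0=0 .
\]
Then $\W$ is a random walk on $P$, with drift $m=\EE(\W_1)$ and transition matrix
\begin{equation}\label{PiW}
\Pi_\W(\mu,\lambda)=\frac{K_{\delta,\lambda-\mu}\,x^{\lambda-\mu}}{s_\delta(x)} .
\end{equation}
A vertex $b$ of $B(\delta)^{\otimes\ell}$ has probability $x^{\wt(b)}/s_\delta(x)^\ell$. A component isomorphic to $B(\lambda)$ therefore has probability $s_\lambda(x)/s_\delta(x)^\ell$.

\subsection{The law of $\HH$}

\begin{theorem}\label{Th_H}
For every $\delta\in P_+$ and every $x$, the process $\HH$ is a Markov chain on $P_+$ with transition matrix
\[
\Pi_\HH(\mu,\lambda)=\frac{m_{\mu,\delta}^\lambda\,s_\lambda(x)}{s_\delta(x)s_\mu(x)} .
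\]
\end{theorem}

\begin{proof}
Write $\mathfrak P(b^{(\ell)})=a_1\otimes\cdots\otimes a_\ell$ and let $1\leq k<\ell$. By (\ref{rule}), an arrow of $B(\delta)^{\otimes k}\otimes B(\delta)^{\otimes(\ell-k)}$ either fixes the first factor or moves it along an arrow. So $a_1\otimes\cdots\otimes a_k$ lies in the component of $b^{(k)}$. It is of highest weight by (\ref{hw}), hence its weight is $\HH_k$.

Now fix $\lambda^{(0)}=0,\lambda^{(1)},\ldots,\lambda^{(\ell)}$ in $P_+$. By (\ref{hw}) and (\ref{defm}), exactly $\prod_{k=1}^{\ell}m_{\lambda^{(k-1)},\delta}^{\lambda^{(k)}}$ highest weight vertices of $B(\delta)^{\otimes\ell}$ have successive prefixes of weights $\lambda^{(1)},\ldots,\lambda^{(\ell)}$. Their components are all isomorphic to $B(\lambda^{(\ell)})$. Thus
\[
\PP(\HH_k=\lambda^{(k)}\text{ for all }k\leq\ell)=\frac{s_{\lambda^{(\ell)}}(x)}{s_\delta(x)^\ell}\prod_{k=1}^{\ell}m_{\lambda^{(k-1)},\delta}^{\lambda^{(k)}}=\prod_{k=1}^{\ell}\Pi_\HH(\lambda^{(k-1)},\lambda^{(k)}).
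\]
The matrix $\Pi_\HH$ is stochastic by (\ref{prod}).
\end{proof}

\section{Conditioning in the Weyl chamber}\label{Sec_main}

From now on we use the notation of Section \ref{Sec_harm} with $S=\W$.

\subsection{Monotonicity of $\psi$}

\begin{lemma}\label{Lem_mono}
For all $\mu,\nu\in P_+$, we have $\psi(\mu+\nu)\geq\psi(\mu)$.
\end{lemma}

\begin{proof}
Since $\varepsilon_i(b_\nu)=0$, rule (\ref{rule}) gives $\tilde f_i(b\otimes b_\nu)=\tilde f_i(b)\otimes b_\nu$ whenever $\tilde f_i(b)$ is defined. So the injective map $b\mapsto b\otimes b_\nu$ sends $B(\mu)$ into the component of the highest weight vertex $b_\mu\otimes b_\nu$, which is isomorphic to $B(\mu+\nu)$. This map adds $\nu$ to the weights. Hence $K_{\mu,\mu-\beta}\leq K_{\mu+\nu,\mu+\nu-\beta}$ for all $\beta$, and we conclude by (\ref{defpsi}).
\end{proof}

\subsection{The law of the conditioned walk}

\begin{theorem}\label{Th_main}
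Let $\delta$ be minuscule and suppose that $m\in C$. For every $\mu\in P_+$, the walk $\mu+\W$ stays in $\overline C$ forever with positive probability, and conditioned on this event it is a Markov chain with transition matrix $\Pi_\HH$. Explicitly,
\[
\Pi_\HH(\mu,\lambda)=\frac{s_\lambda(x)}{s_\delta(x)s_\mu(x)}
\]
if $\lambda-\mu$ is a weight of $V(\delta)$, and $\Pi_\HH(\mu,\lambda)=0$ otherwise. In particular, $\W$ conditioned to stay in $\overline C$ has the same law as $\HH$.
\end{theorem}

\begin{proof}
Lemma \ref{Lem_min} gives the explicit form of $\Pi_\HH$. Together with (\ref{PiW}), it also gives
\[
\Pi_\HH(\mu,\lambda)=\Pi_\W(\mu,\lambda)\,\frac{\psi(\lambda)}{\psi(\mu)}\qquad(\mu,\lambda\in P_+).
\]
As $\Pi_\HH$ is stochastic, $\psi$ is harmonic. It is monotone by Lemma \ref{Lem_mono}. By Theorem \ref{Th_harm}, $h$ is a positive multiple of $\psi$, and (\ref{cond}) finishes the proof.
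\end{proof}

\noindent\textbf{Remark:} Harmonicity alone does not determine $h$. By (\ref{prod}), the function $\lambda\mapsto x^{-\lambda}s_\lambda(y)$ is harmonic for every positive $y$ with $s_\delta(y)=s_\delta(x)$. Monotonicity is what selects the right member of this family.

\subsection{Probability to stay in the Weyl chamber}

\begin{corollary}\label{Cor_stay}
Under the hypotheses of Theorem \ref{Th_main}, we have $x^{-\alpha}<1$ for all $\alpha\in R_+$, and
\[
h(\mu)=x^{-\mu}s_\mu(x)\prod_{\alpha\in R_+}(1-x^{-\alpha})\qquad(\mu\in P_+).
\]
\end{corollary}

\begin{proof}
We know that $h=\psi/L$ with $L=\sup\psi<\infty$, so it remains to compute $L$. Let $\mathfrak g_-$ be the sum of the negative root spaces, and let $y_i\neq0$ be a root vector for $-\alpha_i$. By the Poincar\'e--Birkhoff--Witt theorem, the subspace of weight $-\beta$ in $U(\mathfrak g_-)$ has dimension $n(\beta)$, the number of ways to write $\beta$ as an unordered sum of positive roots. If $v_\lambda$ is a highest weight vector of $V(\lambda)$, the map $u\mapsto uv_\lambda$ from $U(\mathfrak g_-)$ to $V(\lambda)$ is onto, and its kernel is the left ideal generated by the elements $y_i^{\co{\lambda}+1}$ \cite[\S21.4]{Hu}.

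It follows that $K_{\lambda,\lambda-\beta}\leq n(\beta)$, with equality for $\beta=\sum_ik_i\alpha_i$ as soon as $\co{\lambda}\geq k_i$ for all $i$. By (\ref{defpsi}),
\[
L=\sum_{\beta\in Q_+}n(\beta)x^{-\beta}=\prod_{\alpha\in R_+}\ \sum_{k\geq0}x^{-k\alpha}.
\]
Since $L$ is finite, each of these geometric series converges, and the formula follows.
\end{proof}

\begin{example}
For the ballot walk, take $\mathfrak g=\mathfrak{gl}_N$, $\delta=(1,0,\ldots,0)$ and $x=(p_1,\ldots,p_N)$. Then $s_\delta(x)=1$, and $m\in C$ means that $p_1>\cdots>p_N$. The coordinates stay ordered forever with probability $\prod_{j<k}(1-p_k/p_j)$. The conditioned walk adds a box to a partition $\mu$, giving $\lambda$, with probability $s_\lambda(x)/s_\mu(x)$, as in \cite{OC}.
\end{example}

\section{Complementary results}\label{Sec_compl}

\subsection{Walks defined from an arbitrary representation}

Let $M$ be any nonzero finite-dimensional module, with character $s_M$. Define $m_{\mu,M}^\lambda$, $\W$, $m$, $\HH$ and $\Pi_\HH$ as before, with $B(M)$ and $s_M$ in place of $B(\delta)$ and $s_\delta$. The connectedness of $B(\delta)$ played no role in (\ref{prod}) or in Theorem \ref{Th_H}, so both remain valid. For $\mu\in P_+$, let $A'_{\mu,\ell}$ be the event that $b_\mu\otimes X_1\otimes\cdots\otimes X_\ell$ is of highest weight. By (\ref{hw}),
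\[
A'_{\mu,\ell}=\{\varepsilon_i(X_k)\leq\co{\mu+\W_{k-1}}\text{ for all }i\in I\text{ and }1\leq k\leq\ell\}.
\]
Put $A'_\mu=\bigcap_\ell A'_{\mu,\ell}$.

\begin{theorem}\label{Th_M}
Suppose that $m\in C$. Then $\PP(A'_\mu)=x^{-\mu}s_\mu(x)\prod_{\alpha\in R_+}(1-x^{-\alpha})$, and $\mu+\W$ conditioned on $A'_\mu$ is a Markov chain with transition matrix $\Pi_\HH$. If $M$ is a direct sum of minuscule representations, then $A'_\mu=A_\mu$.
\end{theorem}

\begin{proof}
For $\mu,\lambda\in P_+$, set
\[
\Pi'(\mu,\lambda)=\PP(A'_{\mu,1},\ \mu+\W_1=\lambda)=\frac{m_{\mu,M}^\lambda\,x^{\lambda-\mu}}{s_M(x)} .
\]
Then $\Pi_\HH(\mu,\lambda)=\Pi'(\mu,\lambda)\psi(\lambda)/\psi(\mu)$, so $\psi$ is harmonic for $\Pi'$. Highest weight vertices have dominant weights, so $A'_{\mu,\ell}\subset A_{\mu,\ell}$. The union of the $A'_\mu$ has probability one, because the $\varepsilon_i$ are bounded on $B(M)$ and the sequences $\co{\W_\ell}$ are almost surely bounded below. The proofs of (\ref{cond}) and Theorem \ref{Th_harm} therefore apply word for word with $\Pi'$ and $A'$ in place of $\Pi$ and $A$. They give $\PP(A'_\mu)=\psi(\mu)/L$ with $L=\sup\psi<\infty$, and identify the conditioned chain. The value of $L$ was found in the proof of Corollary \ref{Cor_stay}.

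Finally, let $M$ be a direct sum of minuscule representations. The proof of Lemma \ref{Lem_min}, applied in each summand, shows that a step $X_k$ between two dominant weights satisfies the inequalities defining $A'_\mu$. Hence $A_\mu\subset A'_\mu$.
\end{proof}

\noindent\textbf{Remark:} Theorem \ref{Th_M} contains the extension to representations of minuscule type in \cite[Theorem 8.2.2]{LLP1}. For general $M$ it is the finite-dimensional case of the main result of \cite{LLP2}, where $A'_\mu$ is described as the event that a random Littelmann path stays in $\overline C$.

\end{document}
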